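# Γ-species, Flypes, and the Enumeration of Alternating Links

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of prime alternating links with $n$ crossings is determined exactly, for every $n$, by an explicit generating function whose coefficients can be computed in polynomial time. The same method counts the amphichiral prime alternating links, both exactly and asymptotically.

## Preface

The enumeration of alternating knots and links began with the tables of Tait, Kirkman and Little. The flyping theorem [MT] made the problem purely combinatorial. Sundberg and Thistlethwaite [ST] used it to count alternating *tangles* and to find the growth rate of prime alternating links, and Kunz-Jacques and Schaeffer [KS] obtained an asymptotic formula. Exact values have come from exhaustive generation [RS], which takes exponential time and has reached 24 crossings [OEIS]. The recent census of alternating tangles up to symmetry [MM] is also exhaustive. The obstacle to a formula is that a symmetry of a link may appear in a diagram only after flypes.

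Gainer [Ga] overcame a similar obstacle for unlabeled $k$-trees. He rigidified the structures, let a group act on them with a twist passed down to their substructures, counted the fixed points of each group element, and removed the root by dissymmetry. We carry this method over to flypes. Theorem 3.8 gives the generating functions for prime alternating links up to isotopy, for the same links up to mirror image, and for the amphichiral ones. Each is built from finitely many algebraic series and their logarithms. Theorem 3.9 shows that the number of amphichiral prime alternating links with $2m$ crossings is asymptotic to $C\,m^{-3/2}(6.1479\ldots)^m$, with an explicit $C\approx0.0214$. We know of no earlier formula for any of these numbers. Knots are counted among the links, and the method does not separate them out.

We assume familiarity with generating functions, planar maps and link diagrams. Chapter 1 collects the counting tools. Chapter 2 counts prime shadows with all their symmetries. Chapter 3 accounts for flypes and proves the main theorems. The appendices treat computation and compare the formula with the known tables.

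# Chapter 1. Γ-species and signed enumeration

## 1.1. Introduction

A Γ-species is a species with an action of a finite group Γ that commutes with relabeling [He, Ga]. We need only its unlabeled structures.

**Definition 1.1.** Here a *Γ-species* $F$ is a set of objects of positive integer sizes, finitely many of each size, with a size-preserving action of Γ. We write $F_\gamma(x)$ for the generating function of the objects fixed by $\gamma$. It is a class function of $\gamma$.

Throughout, $\hat F(x)$ means $F(x^2)$, and $\varphi$ is Euler's function.

Suppose that $\sigma$ acts on a product of copies of $F$ by permuting the factors and applying an element of Γ to each. For a cycle $c$ of factors, the *return map* $\gamma(c)$ is the product of these elements along $c$. A fixed tuple is determined by one entry from each cycle, and that entry must be fixed by the return map. The fixed tuples therefore have generating function

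$$\prod_c F_{\gamma(c)}(x^{|c|}).\tag{1.1}$$

This is the principle applied to $k$-trees in [Ga, Chapter 3].

## 1.2. The group of a tangle

From now on Γ is the symmetry group, of order 8, of a disc with four marked boundary points NE, NW, SW, SE. Its conjugacy classes are represented by the identity $e$, the half-turn $r$, a quarter-turn $q$, a diagonal reflection $d$, and the reflection $h$ in the horizontal axis. The reflection $v$ in the vertical axis is conjugate to $h$. If the four boundary arcs are colored alternately, the subgroup preserving colors is $V=\{e,h,v,r\}$.

**Lemma 1.2.** *A polynomial identity in the coefficients of the series $Y_\gamma$ which holds for every Γ-species $Y$ holds for every class function $Y:\Gamma\to x\mathbb Q[[x]]$.*

*Proof.* The permutation characters on the cosets of the five classes of cyclic subgroups are linearly independent, by triangularity. Their nonnegative integer combinations are therefore Zariski dense among class functions, independently in each size. ∎

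## 1.3. Colors and dissymmetry

Our objects will each have two colorings. Let $L(x)$ count equivalence classes of objects, let $I(x)$ count classes of colored objects, and let $A(x)$ count classes of objects whose two colorings are equivalent. Then $L=(I+A)/2$.

**Definition 1.3.** The *signed series* of the objects is $(I+\epsilon A)/2$, where $\epsilon$ is an indeterminate.

Suppose the classes are the orbits of a finite group whose elements each preserve or reverse colors. Apply Burnside's lemma to the colored and the uncolored objects. It shows that the signed series is the usual average of fixed-point series, with weight $\epsilon(\sigma)=1$ for a color-preserving $\sigma$ and $\epsilon(\sigma)=\epsilon$ for a color-reversing one.

**Lemma 1.4** (Otter; see [BLL, §4.1]). *For a group acting on a finite tree, the number of orbits of nodes, plus that of edges, minus that of directed edges, is 1.*

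# Chapter 2. The species of prime shadows

## 2.1. Introduction

**Definition 2.1.** A *shadow* is a connected 4-regular map on the sphere, taken up to all homeomorphisms. Its vertices are *crossings*, and its *colorings* are its two checkerboard colorings. It is *prime* if it has at least two crossings and no circle cutting it in just two edge points has crossings on both sides. A *tangle* is the complement of a small disc around one crossing of a prime shadow, with its boundary identified with that of the standard disc.

For a Γ-species $Y$, a *$Y$-decorated* shadow has an element of $Y$ placed in a small disc at each crossing. Changing the identification of that disc with the standard one acts on the element through Γ. Sizes add. By (1.1), the signed series of $Y$-decorated prime shadows is

$$B[Y]=\sum_D\frac1{|\operatorname{Aut}D|}\sum_{\sigma\in\operatorname{Aut}D}\epsilon(\sigma)\prod_cY_{\gamma(c)}(x^{|c|}),\tag{2.1}$$

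where $c$ runs over the cycles of $\sigma$ on crossings. The $Y$-decorated tangles form a Γ-species $t[Y]$. Both $B[Y]$ and $t_\gamma[Y]$ make sense for any class function $Y$, and this chapter computes them.

We start from classical results [Tu1, BIPZ, BDG]. Give each crossing weight $g$, and put

$$g=\frac u{(1+3u)^2},\qquad R=1+3u,\qquad Z=\sqrt R\,(X+X^{-1}).$$

**Theorem 2.2.** *Let $W_j$ count 4-regular diagrams in a disc with $j$ labeled legs, every component of which reaches the boundary. Let $W_j^\bullet$ count those with a marked face. With CT denoting the constant term in $X$,*

$$W_j=\mathrm{CT}\big[(1-X^2)(1-uX^2)Z^j\big],\qquad W_j^\bullet=\mathrm{CT}[Z^j].$$

*Maps on the oriented sphere with two labeled univalent vertices, all other vertices being crossings, are counted by $R$.*

Write $W=W_2=R(1-u)$. If $Rs=\xi/(1+\xi)^2$, summation gives

$$S(s):=\sum_\ell W_{2\ell}s^\ell=(1+\xi)(1-u\xi),\qquad \sum_{\ell\ge1}\frac{W^\bullet_{2\ell}s^\ell}{4\ell}=\tfrac12\log(1+\xi).\tag{2.2}$$

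We also introduce $y$, $w$ and $\theta$ by

$$w=\frac u{1-u},\qquad y=gW^2=u(1-u)^2=\frac w{(1+w)^3},\qquad\theta=w(1+\theta^2).\tag{2.3}$$

Thus $R/W=1+w$ and $u=\theta/(1+\theta+\theta^2)$.

## 2.2. Quotient maps

We sort the terms of (2.1) by the group $G=\langle\sigma\rangle$, following Liskovets [Lis]. The automorphism group of a spherical map can be realized in $O(3)$. For nontrivial $G$ the quotient is therefore one of the following:

- a sphere with two cone points of order $k=|G|$;
- a projective plane with a cone point of order $k=|G|/2$;
- a disc with mirror boundary and a cone point of odd order $k=|G|/2$.

When $k=1$ there is no cone point.

A rotation about a face and a half-turn about a crossing preserve colors. A quarter-turn about a crossing and a half-turn about an edge midpoint reverse them. The square of any automorphism preserves colors. This leaves the following *types*.

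| Type | Quotient | Cone points | Colors |
|---|---|---|---|
| 0 | sphere | none | preserved |
| ff | sphere, $k\ge2$ | two faces | preserved |
| fr; rr | sphere, $k=2$ | face and crossing; two crossings | preserved |
| qq | sphere, $k=4$ | two crossings | reversed |
| mm | sphere, $k=2$ | two edge midpoints | reversed |
| p; pf; pr | projective plane | none; a face; a crossing ($k=2$) | either |
| d; df | disc, mirror along edges | none; a face | reversed |
| h; hf | disc, mirror through faces | none; a face | preserved |

The *mass* of a family is the sum of $\text{weight}/|\operatorname{Aut}|$ over its isomorphism classes. Let $B^\tau$ be the mass of quotients of prime shadows of type $\tau$. Each free orbit of crossings has weight $y$, and each orbit of crossings on the mirror has weight $\beta$. In the projective types we include the factor $\epsilon(\sigma)$. Let $M^\tau$ be the corresponding mass for all shadows, with weights $g$ and $b$ in place of $y$ and $\beta$.

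The sphere is the universal orbifold cover of the quotient, so the automorphism group of $D/G$ is the normalizer of $G$ modulo $G$. All generators of $G$ have the same weight. Hence a type and an order contribute

$$\frac{\varphi(|G|)}{|G|}\,B^\tau\tag{2.4}$$

to (2.1), with the following substitutions.

- We set $y=Y_e(x^{|G|})$, and $\beta=Y_d(x^k)$ or $Y_h(x^k)$.
- Types fr, rr, qq and pr receive the factors $Y_r$, $Y_r^2$, $Y_q^2$ and $\hat Y_r$, respectively.
- Types qq, mm, d and df receive a factor $\epsilon$.

## 2.3. Pieces and rings

A *ring* of a shadow is the nonempty set of all edges separating one given pair of faces. These edges cut the shadow into a necklace of *beads*. Circles through different pairs of faces can be drawn disjointly. We may therefore cut along all rings and close up each bead. The resulting *pieces* are prime shadows or one-crossing figure-eight curves.

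Pieces and rings are the nodes of a bipartite tree, which has one edge for each edge of each piece. A shadow with a marked piece is that piece with an arbitrary two-leg diagram inserted in each edge. This is Tutte's substitution [Tu2]. A two-leg diagram is a sequence of beads, so $W=1/(1-\Sigma)$, where $\Sigma$ counts beads.

An automorphism $\sigma$ fixes a nonempty subtree. Thus

$$\#\{\text{fixed pieces}\}+\#\{\text{fixed rings}\}-\#\{\text{fixed tree edges}\}=1.\tag{2.5}$$

**Lemma 2.3.** *Let $\sigma\ne1$.*

1. *It has the same type on a fixed piece as on the shadow.*
2. *It can fix a tree edge only in types* mm, d *and* h.
3. *It can fix a ring only in types* ff, mm, h, d, df, *and the color-reversing cases of* p *and* pf.

*Proof.* (1) Draw the inserted diagrams equivariantly in small discs about the edge midpoints of the piece. The action on the sphere and on the colors is then the same for both maps. A pole can lie in such a disc only for a color-reversing half-turn, which has type mm in any shadow.

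(2) A nontrivial automorphism fixing an edge of a piece is a half-turn about its midpoint or a reflection.

(3) If $\sigma$ fixes both faces of a ring, it has type ff or h. Otherwise it exchanges them, and so reverses colors. Then $\sigma^2$ is trivial or has these faces as poles. If $\sigma$ is a rotation, this forces $\sigma^2=1$. The list follows. ∎

The nontrivial automorphisms of the figure-eight are one of type fr and two of type h.

## 2.4. Computing the rotation terms

A shadow with $n$ crossings has $8n$ flags and $n+2$ faces. The number of shadows rooted at a flag is $m_n=[g^n]W$. Marking the piece that contains the root gives $W-1=2y+y\,t_e$. Hence $t_e=w(1-w)$, and

$$8B^0=\int_0^yt_e\,dy=2\log(1+w)-2u-\tfrac12u^2-2u^3.\tag{2.6}$$

In a quotient, a crossing at a pole becomes a bivalent vertex when $k=2$ and a univalent vertex when $k=4$. An edge midpoint at a pole also becomes univalent. We have $\sum_{n\ge0}(n+2)m_ng^n=W_2^\bullet=2R$, and

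$$\frac{dg}g=\frac{1-3u}{uR}\,du,\qquad\int(R-1)\frac{dg}g=2\log R-(R-1).\tag{2.7}$$

Marking faces and subdividing edges now gives

$$M^{\rm ff}=\sum_{n\ge1}\binom{n+2}2\frac{m_ng^n}{8n}=\frac{\log R}4,\qquad M^{\rm fr}=\frac R2,\qquad M^{\rm rr}=\sum_{n\ge0}\frac{(2n+1)m_ng^n}8=\frac{R^2}8.$$

The last statement of Theorem 2.2 gives $M^{\rm qq}=M^{\rm mm}=R/4$.

A piece with $n$ free orbits of crossings has $2n$ orbits of edges in type ff. It has $2n+1$ in types fr and qq, and $2n+2$ in type rr. In type ff a fixed ring has as quotient a necklace of $j\ge1$ beads, and these necklaces have mass $\sum_j\Sigma^j/4j=\frac14\log W$. Applying (2.5), and discarding the figure-eight in type fr, we get

$$B^{\rm ff}=\frac{\log(1+w)}4,\qquad B^{\rm fr}=\frac w2,\qquad B^{\rm rr}=\frac{(1+w)^2}8,\qquad B^{\rm qq}=\frac{1+w}4.\tag{2.8}$$

For type mm, note that $R$ counts the two-leg diagrams invariant under a half-turn. Such a diagram consists of a sequence of beads, its image, and possibly a central bead. The central bead is a piece of type mm cut open at one polar edge. It has an invariant diagram in the other polar edge and arbitrary diagrams in the remaining $2n-1$ orbits of edges. Thus $R=W(1+4B^{\rm mm}R/W)$, and

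$$B^{\rm mm}=u/4.\tag{2.9}$$

## 2.5. Computing the projective terms

We use root-edge deletion, as in [BCR], while keeping track of parity. The generator $\sigma$ preserves colors exactly when the dual of the quotient is bipartite.

Let $\Lambda_\ell$ count rooted projective maps whose root face has degree $2\ell$ and whose other faces are quadrangles of weight $g$. Give a nonbipartite map weight $\epsilon$. For $\Lambda=\sum_{\ell\ge1}\Lambda_\ell s^\ell$ we have

$$\Lambda=2sS\Lambda+\frac gs(\Lambda-s\Lambda_1)+s\big((1+\epsilon)sS'+\epsilon S\big).$$

In the first term the root edge is a bridge. In the second it separates the root face from a quadrangle. In neither case does deleting it affect bipartiteness. In the third term it passes through the crosscap, and deleting it leaves a planar map with root degree $2\ell-2$. There are $2\ell-1$ ways to put it back, of which $\ell-1$ give a bipartite map.

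The kernel $1-2sS-g/s$ vanishes at $\xi=\theta$. At that point

$$s=\frac\theta{R(1+\theta)^2},\qquad S=\frac{u(1+\theta)^2}\theta,\qquad sS'=u(1+\theta)^2.$$

Therefore $\Lambda_1=R\big((1+\epsilon)\theta+\epsilon\big)$.

Dually, $\Lambda_1$ counts quotients rooted at one of the four flags of a bivalent vertex, so $M^{\rm pr}=\Lambda_1/4$. Erasing that vertex gives $8g\,\partial_gM^{\rm p}=\Lambda_1-\epsilon$. A projective map with $n$ crossings has $n+1$ faces, so $M^{\rm pf}=M^{\rm p}+(\Lambda_1-\epsilon)/8$. We integrate using (2.7) and

$$\int R\theta\,\frac{dg}g=2\log(1+\theta+\theta^2)-R\theta.$$

In types p and pf, a fixed ring again has a necklace as quotient, and these contribute $\frac\epsilon4\log W$. A piece has $2n$ orbits of edges in those types and $2n+1$ in type pr. Hence

$$\begin{aligned}
B^{\rm pf}&=\tfrac14\big[(1+\epsilon)\log(1+\theta+\theta^2)+\epsilon\log(1+w)\big],\\
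B^{\rm p}&=B^{\rm pf}-\tfrac18\big[R((1+\epsilon)\theta+\epsilon)-\epsilon\big],\\
B^{\rm pr}&=\tfrac14(1+w)\big((1+\epsilon)\theta+\epsilon\big).
\end{aligned}\tag{2.10}$$

## 2.6. Computing the color-reversing mirror terms

A color-reversing reflection fixes no face, so its mirror is a closed strand of the shadow. Put $s=b^2$. A two-leg diagram with a mirror running along its legs is determined by its upper half, so such diagrams are counted by $S(s)$.

The quotient of a piece with $n$ free orbits of crossings and $2\ell$ mirror orbits has $2\ell$ edges on the mirror and $2n+\ell$ others. The substitution is therefore $y=gW^2$ and $\beta^2=sS^2W$. With $\eta=u\xi$, the latter reads

$$\eta(1-\eta)^2=w\beta^2.\tag{2.11}$$

In type df the total mass is $\frac12\log(1+\xi)$, by (2.2). A fixed ring is a necklace of mirror-symmetric beads, and these have mass $\frac12\log S$. In type d, rooting at a directed edge of the mirror and marking the piece at its head gives

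$$2\beta\,\partial_\beta B^{\rm d}=S-1=\eta/w-\eta^2/u.$$

Integrating by means of (2.11), we obtain

$$B^{\rm df}=-\tfrac12\log(1-\eta),\qquad B^{\rm d}=B^{\rm df}+\frac14\Big(\frac{\eta-\frac32\eta^2}u-3\eta\Big).\tag{2.12}$$

## 2.7. Computing the color-preserving mirror terms

Here the mirror passes alternately through faces and through *items*. An item is a crossing, of weight $b$, or an edge midpoint, to which we give an extra weight $z$. The quotient is a connected *half-diagram*: a diagram in a disc whose legs are single or are joined in adjacent pairs at crossings on the boundary. In type hf the marked face must contain no arc of the boundary. We include the crossingless circle, of mass $z^2/4$, in $M^{\rm h}$.

### Removing disconnected diagrams

First allow several components, each reaching the boundary, and use weights $b_0$ and $z_0$. Put

$$F=1-z_0Z-b_0Z^2,\qquad\langle\psi\rangle=\mathrm{CT}[(1-X^2)(1-uX^2)\psi].$$

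By Theorem 2.2, half-diagrams rooted at a directed boundary gap are counted by $\Omega=\langle1/F\rangle$, the empty one included. The nonempty half-diagrams have mass $\frac12\langle-\log F\rangle$. With a marked face they have mass $\frac12\mathrm{CT}[-\log F]$.

A half-diagram with a marked component is a connected one with a gap-rooted half-diagram in each gap. We therefore put $z=z_0\Omega$ and $b=b_0\Omega$. The components and the faces containing boundary arcs form a tree, with as many edges as there are items. Marking such a face gives mass $\frac12\log\Omega$, and marking a tree edge gives mass $\frac12(\Omega-1)$. Every other face belongs to a single component. Consequently

$$2M^{\rm h}=\langle-\log F\rangle-\log\Omega+\Omega-1,\qquad2M^{\rm hf}=\mathrm{CT}[-\log F]-\log\Omega.$$

Rooting at an item likewise gives

$$E:=2\partial_zM^{\rm h}=\langle Z/F\rangle/\Omega,\qquad2\partial_bM^{\rm h}=\langle Z^2/F\rangle/\Omega.$$

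To evaluate these, define $p$, $Q$, $P=p^2$ and $c=(1+Q)^2+P$ by $z_0\sqrt R=p(1-Q)/c$ and $b_0R=Q/c$. Then

$$cF=a(X)\,a(1/X),\qquad a(X)=1-pX-QX^2.$$

The identity $Xa(1/X)-X^{-1}a(X)=(1+Q)(X-X^{-1})$ implies

$$\mathrm{CT}\big[X^i(1-X^2)/F\big]=\frac{c\,a_i}{1+Q},$$

where $a_i=[X^i]\,1/a(X)$ for $i\ge-1$, and $a_{-2}=-1$. The values $a_0,\dots,a_4$ are $1,\ p,\ P+Q,\ p(P+2Q),\ P^2+3PQ+Q^2$. With $\lambda=\Omega/c$ we obtain

$$\lambda(1+Q)=1-u(P+Q),\qquad E=\sqrt R\,p\,(1-u/\lambda),\qquad2\partial_bM^{\rm h}=R\big[Q+(1+P)(1-u/\lambda)\big].$$

Expanding $\log a(X)$ gives $2M^{\rm hf}=-\log\lambda$ and

$$2M^{\rm h}=-\log\lambda-(1+u)\big(Q+\tfrac P2\big)+u\big(\tfrac{Q^2}2+PQ+\tfrac{P^2}4\big)+\lambda c-1.$$

### Passing to pieces

Let $\tilde B$ be the mass of pieces of type h, with weight $\zeta$ for each edge crossing the mirror. Such an edge receives a symmetric two-leg diagram, and these are counted by $E$. A piece with $n$ free orbits of crossings, $j$ mirror crossings and $i$ such edges has $2n+j-i/2$ other orbits of edges. So the substitution is $y=gW^2$, $\beta=bW$, $\zeta=E/\sqrt W$. In these variables,

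$$Q=\frac{(1+w)\beta}\lambda,\qquad P=\frac{\zeta^2(1-u)}{(1-u/\lambda)^2},\qquad\lambda=1-(1+w)\beta-u(P+Q).\tag{2.13}$$

By Lemma 2.3, $B^{\rm hf}=M^{\rm hf}$ under this substitution.

In type h, let $\Sigma'$ count the symmetric beads, so that $E=W(z+\Sigma')$. The mirror crosses the necklace of a fixed ring twice, each time at an edge or a symmetric bead. Fixed rings, together with the circle, therefore have mass $\frac14W(z+\Sigma')^2=\zeta^2/4$. Fixed tree edges have mass $\frac12\Sigma'E=\frac12(\zeta^2-zE)$. By (2.5),

$$\tilde B=M^{\rm h}+\zeta^2/4-zE/2,\qquad\text{where } zE=P(1-Q)(\lambda-u).$$

The system (2.13) has a unique solution in $\mathbb Q[\zeta][[y,\beta]]$, so we may set $\zeta=1$. The figure-eights have mass $\beta(1+\zeta^2)/2$. Removing them and using $\lambda(1+Q)=1-u(P+Q)$, we find

$$\begin{gathered}
B^{\rm hf}=-\tfrac12\log\lambda,\\
B^{\rm h}=B^{\rm hf}+\tfrac14\Big[1-4\beta-(1+u)P+2PQ(\lambda-u)+u\big(\tfrac{P^2}2-Q^2-4Q\big)\Big].
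\end{gathered}\tag{2.14}$$

A mirror crossing lies in a unique piece, which is fixed. Hence $W\partial_\beta\tilde B=\partial_bM^{\rm h}$, and

$$2\partial_\beta B^{\rm h}=(1+w)\big[Q+(1+P)(1-u/\lambda)\big]-2.\tag{2.15}$$

## 2.8. Decorated shadows and tangles

Given a class function $Y$, define power series in $x$ by

$$\begin{gathered}
w=Y_e(1+w)^3,\qquad u=\frac w{1+w},\qquad\theta=w(1+\theta^2),\qquad\eta=\frac{\hat w\,Y_d^2}{(1-\eta)^2},\\
Q=\frac{(1+\hat w)Y_h}\lambda,\qquad P=\frac{1-\hat u}{(1-\hat u/\lambda)^2},\qquad\lambda=1-(1+\hat w)Y_h-\hat u(P+Q).
\end{gathered}\tag{2.16}$$

Here $\lambda$ and $P$ have constant term 1, and the others have constant term 0.

A tangle fixed by $r$ is a quotient rooted at one of the four flags of a bivalent vertex. Thus $t_r=4(B^{\rm fr}+2Y_rB^{\rm rr})$. Similarly $t_h=2\partial_\beta B^{\rm h}$. Adding the contributions (2.4) of all the types proves the following.

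**Theorem 2.4.** *For every class function $Y$,*

$$\begin{gathered}
t_e=w(1-w),\qquad t_r=2\hat w+(1+\hat w)^2Y_r,\\
t_h=(1+\hat w)\big[Q+(1+P)(1-\hat u/\lambda)\big]-2.
\end{gathered}\tag{2.17}$$

*Moreover $B[Y]=B^++\epsilon B^-$, where*

$$\begin{aligned}
8B^+={}&\sum_{k\ge1}\frac{2\varphi(k)}k\log\big(1+w(x^k)\big)-2u-\tfrac12u^2-2u^3+2\hat wY_r+\tfrac12(1+\hat w)^2Y_r^2\\
&+\sum_{k\ge1}\frac{\varphi(2k)}k\log\big[1+\theta+\theta^2\big](x^{2k})-\tfrac12(1+3\hat u)\hat\theta+\hat Y_r\cdot\big[(1+w)\theta\big](x^4)\\
&-\sum_{k\text{ odd}}\frac{2\varphi(k)}k\log\lambda(x^k)+1-4Y_h-(1+\hat u)P+2PQ(\lambda-\hat u)+\hat u\big(\tfrac12P^2-Q^2-4Q\big),\\[6pt]
8B^-={}&\hat u+Y_q^2\big(1+w(x^4)\big)+\sum_{k\ge1}\frac{\varphi(2k)}k\log\big[(1+w)(1+\theta+\theta^2)\big](x^{2k})\\
&-\tfrac12\big((1+3\hat u)(1+\hat\theta)-1\big)+\hat Y_r\cdot\big[(1+w)(1+\theta)\big](x^4)\\
&-\sum_{k\text{ odd}}\frac{2\varphi(k)}k\log\big(1-\eta(x^k)\big)+\frac{\eta-\frac32\eta^2}{\hat u}-3\eta.
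\end{aligned}$$

Colored prime shadows correspond to nonseparable planar maps. Liskovets and Walsh [LW] counted those up to orientation-preserving homeomorphism, and our types 0, ff, fr and rr amount to their count. Fusy [Fu] used the center of a decomposition tree for the same purpose. Wormald [Wo] gave an algorithmic treatment of planar maps with reflections. For links we need the return map at each crossing as well, which Theorem 2.4 records.

# Chapter 3. The species of alternating links

## 3.1. Introduction

Links are unoriented and their components are unordered. Prime links are understood to be nontrivial and nonsplit. A link is *amphichiral* if it is isotopic to its mirror image.

A *flype* replaces a crossing placed to the left of a tangle $C$ by the tangle $hC$ with a crossing to its right, or the reverse.

**Theorem 3.1** (Menasco; Kauffman, Murasugi, Thistlethwaite; Menasco–Thistlethwaite; see [Lic, Chapters 4–5] and [MT]). *A reduced alternating diagram has the least possible number of crossings. It represents a prime link exactly when its shadow is prime. Two such diagrams of isotopic prime links are related by flypes and an isotopy of the sphere.*

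A coloring of a shadow determines an alternating diagram, namely the one whose $A$-regions are black. Exchanging the colors gives the mirror image. Reflecting the colored shadow turns the diagram over, which is an isotopy of the link. Hence isotopy classes of prime alternating links correspond to colored prime shadows modulo homeomorphisms and flypes.

The series $I$, $A$ and $L$ of §1.3, taken for prime shadows under this equivalence, therefore count prime alternating links up to isotopy, amphichiral ones, and all of them up to mirror image.

## 3.2. The dissymmetry theorem for links

A *band* is a cyclic horizontal row of at least three crossings. A *polyhedron* is the medial map of a simple 3-connected planar graph. Deleting small discs around the crossings of either leaves *slots*. The following decomposition is due to Conway [Co] and to Bonahon and Siebenmann. It is Tutte's decomposition of the checkerboard graph into polygons, bonds and 3-connected graphs.

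**Theorem 3.2** (see [QW, Theorems 1 and 2]). *The prime shadows with at least three crossings are obtained, each in a unique way, by gluing bands and polyhedra along slots in the pattern of a tree and filling the remaining slots with crossings. Here two bands are never glued with their axes aligned. A flype which changes the shadow carries a crossing in a slot of a band past consecutive slots of that band, applying $h$ to the contents of each.*

We treat two models together.

- In the *link model*, all crossings are *free*: they have weight $f=x$ and may be flyped. We put $Y=0$.
- In the *rigid model*, all crossings are decorated by a Γ-species $Y$ and no flypes are allowed. We put $f=0$.

The *nodes* of the tree of a shadow are its bands, its polyhedra and its decorated crossings. The two-crossing shadow has two nodes in the rigid model. In the link model it is the Hopf link, which we set aside; its signed series is $(1+\epsilon)x^2/2$.

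Flypes and homeomorphisms induce isomorphisms of trees. The self-equivalences of a shadow thus induce a group acting on its tree. Applying Lemma 1.4 to colored and to uncolored shadows gives the following.

**Theorem 3.3.** *In either model, the signed series of shadows equals that of shadows with a marked node, plus that with a marked tree edge, minus that with a marked directed tree edge.*

Let $T$ be the Γ-species of tangles modulo flypes inside the disc. In a closed shadow, a flype can be performed by turning over either of the two tangles beside the moving crossing. The two results differ by a color-preserving reflection of the sphere. We may therefore always turn over the side away from a marked edge or node, unless that node is the band being flyped.

It follows that a shadow with a marked polyhedron is a $T$-decorated polyhedron. By (1.1), their signed series $\Pi[T]$ depends only on the class function $T$, and in the same way in both models. We shall not need to compute it.

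## 3.3. Symmetry-breaking for tangles

Let $U$ consist of the elements of $T$ other than the single free crossing. Let $H\subset U$ consist of the horizontal sums of two or more tangles, and put $N=U\setminus H$. Both $H$ and $N$ are $V$-species.

Every tangle is a unique horizontal row of free crossings and tangles from $N$. We break the flype symmetry by moving all free crossings to the left. Suppose the row has $c$ free crossings and entries $C_1,\dots,C_m\in N$, with $c_i$ free crossings to the right of $C_i$. Its *normal form* is

$$(c;\,h^{c_1}C_1,\dots,h^{c_m}C_m).$$

By Theorem 3.2 this is unchanged by flypes, and it is reached by flypes. So normal forms are in bijection with the elements of $T$ together with the empty row.

The price is that the action of $V$ is twisted by the parity of $c$:

$$h(c;C_1,\dots,C_m)=(c;hC_1,\dots,hC_m),\qquad v(c;C_1,\dots,C_m)=(c;h^cvC_m,\dots,h^cvC_1).$$

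For example, $(1;C)$ is fixed by $v$ whenever $C$ is fixed by $r$, although none of its diagrams has left–right symmetry.

Write $\alpha=1+N_v$ and $\delta=1+N_r$, and recall that $T_v=T_h$. Applying (1.1) gives the following.

**Lemma 3.4.** *In either model,*

$$\begin{gathered}
1+T_\gamma=\frac1{(1-f)(1-N_\gamma)}\quad(\gamma=e,h),\\
1+T_h=(1+\hat T_e)(\alpha+f\delta),\qquad1+T_r=(1+\hat T_e)(\delta+f\alpha).
\end{gathered}\tag{3.1}$$

A tangle is a crossing, a horizontal sum, a vertical sum, or a polyhedron with one open slot and tangles in the others. Put $\bar\gamma=q\gamma q^{-1}$. Then

$$T_\gamma=f+Y_\gamma+H_\gamma+H_{\bar\gamma}+\Pi_\gamma[T].\tag{3.2}$$

Here $H_\gamma=T_\gamma-f-N_\gamma$ for $\gamma\in V$. For $\gamma\notin V$ we put $H_\gamma=0$, since such a $\gamma$ exchanges horizontal and vertical sums. The polyhedral term $\Pi_\gamma[T]$ is again the same function of $T$ in both models.

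## 3.4. Group actions on bands

Consider a marked band with $c$ free crossings and $m\ge1$ entries from $N$. Choose a first entry, a direction and an upper side. Cut the band just after the last entry, and take the normal form of the resulting row.

A flype preserves this normal form, except that carrying a crossing over the cut applies $h$ to every entry. Up to this same operation, changing the three choices acts by the maps generated by $h$ and

$$\tau(C_1,\dots,C_m)=(C_2,\dots,C_m,h^cC_1),\qquad\iota(C_1,\dots,C_m)=(vC_m,\dots,vC_1).$$

Here $h$ is central, $h^2=\iota^2=1$, $\tau^m=h^c$ and $\iota\tau\iota=\tau^{-1}$. Conversely, each generator is realized by flypes and a color-preserving homeomorphism. We have proved the following.

**Lemma 3.5.** *For $m\ge1$ and $m+c\ge3$, the classes of shadows with a marked band of these parameters are the orbits on $N^m$ of the group of order $4m$ with elements $h^i\tau^j$ and $h^i\tau^j\iota$, where $0\le i<2$ and $0\le j<m$. All these elements preserve colors.*

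We first sum Burnside's formula over all $m\ge1$ and $c\ge0$.

If $\tau^j$ has cycles of length $k$ on the positions, then the return map of $h^i\tau^j$ is $h^{ik+cj'}$, where $j'=jk/m$ is prime to $k$. For odd $k$, the two values of $i$ give $e$ and $h$. For even $k$, both give $h^c$. With $\ell_\gamma=-\log(1-N_\gamma)$, these elements contribute

$$\mathrm{Rot}=\sum_{k\text{ odd}}\frac{\varphi(k)}{4k}\,\frac{\ell_e(x^k)+\ell_h(x^k)}{1-f}+\sum_{k\text{ even}}\frac{\varphi(k)}{2k}\,\frac{\ell_e(x^k)+f\ell_h(x^k)}{1-f^2}.$$

The other elements are involutions. For odd $m$ each fixes one position, where it acts as $v$ or $r$ equally often. For even $m$, half of them fix no position. The rest fix two positions, acting there as $(v,h^cv)$ or $(r,h^cr)$ equally often. By (3.1), their contribution is

$$\frac1{1-\hat N_e}\Big[\frac{N_v+N_r+\hat N_e}{4(1-f)}+\frac{N_v^2+N_r^2+2fN_vN_r}{8(1-f^2)}\Big]=\frac\Theta8-\frac1{4(1-f)},$$

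where

$$\Theta=(1+\hat T_e)(\alpha^2+\delta^2+2f\alpha\delta)=\alpha(1+T_h)+\delta(1+T_r).$$

We must add the bands with $m=0$ and remove the cases $(m,c)=(1,0),(1,1),(2,0)$. This correction is

$$\frac{f^3}{1-f}-\frac{1+f}4\sum_{\gamma\in V}N_\gamma-\frac18\sum_{\gamma\in V}(N_\gamma^2+\hat N_e).$$

The other terms of Theorem 3.3 are simpler. Marked decorated crossings contribute $\frac18\sum_{\gamma\in\Gamma}\epsilon(\gamma)Y_\gamma T_\gamma$.

A marked directed edge gives a Γ-orbit of pairs in $U^2$ which are not both horizontal sums and not both vertical sums. Reversing the edge exchanges the two tangles by the reflection in their common boundary, which preserves colors. So edges minus directed edges contribute

$$\frac1{16}\sum_{\gamma\in\Gamma}\epsilon(\gamma)\big(\hat U_{\gamma^2}-U_\gamma^2\big)-\frac18\sum_{\gamma\in V}\big(\hat H_e-H_\gamma^2\big).$$

We add these terms using $H=U-N$ and the following consequence of (3.1):

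$$\sum_{\gamma\in V}N_\gamma(1+T_\gamma)=\Theta+T_e-T_r-\frac2{1-f}.$$

**Theorem 3.6.** *In either model, the signed series of Theorem 3.3 is $\Pi[T]+\Phi$, where $U_\gamma=T_\gamma-f$ and*

$$\begin{aligned}
\Phi={}&\mathrm{Rot}-\frac\Theta8+\frac{1+4f^3}{4(1-f)}+\frac{T_r-T_e-\hat U_e}4+\frac1{16}\sum_{\gamma\in V}U_\gamma^2\\
&+\frac\epsilon8\big(\hat U_e+\hat U_r-U_d^2-U_q^2\big)+\frac18\sum_{\gamma\in\Gamma}\epsilon(\gamma)Y_\gamma T_\gamma.
\end{aligned}$$

## 3.5. Links as decorated shadows

From here on, $T$, $N$, $\alpha$, $\delta$ and $\ell$ refer to the link model. By Lemma 1.2, the identities of the rigid model hold for an arbitrary class function $Y$. We choose $Y$ so that the two models have the same tangle series.

**Theorem 3.7.** *Define a class function $Y$ by*

$$Y_e=x(1-2N_e),\qquad Y_h=x(1+N_r-N_h),\qquad Y_r=x(1+2N_v),\qquad Y_d=Y_q=x.\tag{3.3}$$

*Then $t_\gamma[Y]=T_\gamma$ for every $\gamma\in\Gamma$.*

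*Proof.* In the rigid model, (3.1) and (3.2) determine $t$ from $Y$. Indeed, the coefficients of $x^n$ in $H_\gamma$ and $\Pi_\gamma$ involve only lower coefficients of $t$. So it suffices to show that $T$ satisfies the rigid equations.

For $\gamma\in V$, let $n_\gamma$ be the series obtained from $T$ by solving (3.1) with $f=0$. Comparison with the case $f=x$ gives

$$n_\gamma-N_\gamma=x(1-N_\gamma)\quad(\gamma=e,h),\qquad n_v-N_v=x\delta,\qquad n_r-N_r=x\alpha.\tag{3.4}$$

Subtract the link form of (3.2) from the rigid form. The polyhedral terms cancel. What remains is the condition

$$Y_\gamma=(n_\gamma-N_\gamma)+(n_{\bar\gamma}-N_{\bar\gamma})-x$$

for $\gamma\in V$, and $Y_\gamma=x$ for the other $\gamma$. This is (3.3). ∎

The case $\gamma=e$ is the tangle enumeration of [ST], in the form of the change of coupling constant found by Zinn-Justin and Zuber [ZZ]. Theorem 3.7 extends their substitution to the whole group.

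## 3.6. The generating function of prime alternating links

**Theorem 3.8.** *Let $T_e,T_h,T_r$ be given in terms of $Y$ by (2.16) and (2.17). Put*

$$\begin{gathered}
N_\gamma=1-\frac1{(1-x)(1+T_\gamma)},\qquad\ell_\gamma=-\log(1-N_\gamma)\qquad(\gamma=e,h),\\
1+N_v=(1-\hat N_e)\big(1+T_h-x(1+T_r)\big),\qquad1+N_r=(1-\hat N_e)\big(1+T_r-x(1+T_h)\big).
\end{gathered}$$

*Together with (3.3), these equations have a unique solution in power series. Let $B^\pm$ be as in Theorem 2.4, and let*

$$\begin{aligned}
\Delta={}&\frac x{1-x}\sum_{k\text{ odd}}\frac{\varphi(k)}{4k}\big(\ell_e(x^k)+\ell_h(x^k)\big)+\frac x{1-x^2}\sum_{k\text{ even}}\frac{\varphi(k)}{2k}\big(x\ell_e(x^k)+\ell_h(x^k)\big)\\
&+\frac x8\big[(1+N_r)(1-T_h)+(1+N_v)(1-T_r)\big]-\frac x4(N_e+N_h)-\frac{x(1-2x)}{4(1-x)}.
\end{aligned}$$

*Then the generating function of prime alternating links by crossing number, with mirror images identified, is*

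$$L(x)=B^++B^-+\Delta.$$

*The generating function of their isotopy classes is $I(x)=2(B^++\Delta)$, and that of the amphichiral ones is $A(x)=2B^-$.*

*Proof.* The equations hold by Lemma 3.4 and Theorems 2.4 and 3.7. Knowing $Y$ through degree $n$ determines $T$ and $N$ through degree $n$, and hence $Y$ through degree $n+1$. This proves uniqueness.

By Theorem 3.7, the term $\Pi[T]$ of Theorem 3.6 is the same in the two models. Therefore

$$\tfrac12(I+\epsilon A)=B[Y]+\Phi_{\rm link}-\Phi_{\rm rigid}+\tfrac12(1+\epsilon)x^2.$$

We compute the difference term by term.

In the rigid model, $\ell_\gamma$ is replaced by $\ell_\gamma-\log(1-x)$. Since $-\sum_k\frac{\varphi(k)}k\log(1-x^k)=\frac x{1-x}$, the terms Rot contribute the two sums in $\Delta$, minus $\frac x{2(1-x)}$.

By (3.4), the terms $-\Theta/8$ contribute $\frac x8[\delta(1+T_h)+\alpha(1+T_r)]$.

The next three terms of $\Phi$ contribute

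$$\frac x{4(1-x)}+\frac{x^3}{1-x}+\frac{x^2}2-\frac x8\sum_{\gamma\in V}T_\gamma.$$

The last two contribute $-\frac\epsilon2x^2-\frac18\sum_{\gamma\in V}Y_\gamma T_\gamma$, because $Y_d=Y_q=x$.

Finally, (3.1) and (3.3) give

$$\frac18\sum_{\gamma\in V}(x+Y_\gamma)T_\gamma=\frac x4\Big[\frac{2x}{1-x}+N_e+N_h+\delta T_h+\alpha T_r\Big].$$

The sum of these contributions and the Hopf term is $\Delta$. Hence $\frac12(I+\epsilon A)=B^++\Delta+\epsilon B^-$. ∎

## 3.7. Amphichiral links

The series $B^-$ is even in $x$. This recovers the known fact that an amphichiral alternating link has even crossing number. It also gives the asymptotic number of such links. Put

$$\rho=\frac{\sqrt{21001}-101}{270},\qquad\kappa=\Big(\frac8{5(1-\rho)^2}-1\Big)\Big/\Big(\frac{16}{81}+\frac{32\rho}{25(1-\rho)}\Big).$$

**Theorem 3.9.** *The number of amphichiral prime alternating links with $2m$ crossings is asymptotic to*

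$$\frac1{18}\sqrt{\frac{\rho\kappa}\pi}\;m^{-3/2}\rho^{-m}.$$

*Proof.* Put $X=x^2$. In this proof $w$, $u$, $\theta$ and $T=T_e$ have argument $X$. We have $T=w(1-w)$ and

$$\frac w{(1+w)^3}=X\Big(\frac2{(1-X)(1+T)}-1\Big).$$

The left side has derivative $(1+w)^{-4}$ with respect to $T$. For $0\le w\le\frac12$, the right side is increasing in $X\in[0,1)$ and nonincreasing in $T$. So $X$ is an analytic function of $w$ on this interval, with $dX/dT>0$. At $w=\frac12$ we find $X=\rho$ and $dT/dX=\kappa$.

The series $w=T+w^2$ has positive coefficients. By Pringsheim's theorem its radius is $\rho$, and

$$\tfrac12-w=\sqrt{\tfrac14-T}\sim\sqrt{\rho\kappa}\,\sqrt{1-X/\rho}.$$

By [ST], $[X^m]T=O(m^{-5/2}\rho^{-m})$. Thus $T$ is continuously differentiable on $|X|\le\rho$. Its coefficients are positive, so $|T|<\frac14$ on that disc except at $\rho$.

Now consider $4A=8B^-$. The series evaluated at $X^k$ with $k\ge2$, and their sums, are analytic for $|X|<\sqrt\rho$. The term containing $Y_r(X)$ has coefficients $O(m^{-5/2}\rho^{-m})$, since $N_v\le T_e$ coefficientwise. Up to a constant, what remains is $u+J+4B^{\rm d}$, where

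$$J=\log\big[(1+w)(1+\theta+\theta^2)\big]-\tfrac12(1+3u)(1+\theta).$$

On the closed disc, $|Xw|\le\rho/2<4/27$, so $\eta$ is an analytic function of $Xw$ with $|\eta|<\frac13$. The remaining terms are thus algebraic functions and logarithms of nonvanishing algebraic functions, and singularity analysis applies [FS, Chapters VI–VII]. Away from $\rho$ they are analytic functions of $X$ and $T$. Any other singularity on the circle therefore has exponent greater than 1 and is negligible.

Near $\rho$, put $\theta=e^{-s}$. Then $u=1/(1+2\cosh s)$, and $s$ has order $(1-X/\rho)^{1/4}$. We have

$$J=\Big[-\log\big(u(1-u)\big)-\frac{(1+u)(1+3u)}{4u}\Big]+\Big[\frac{1+3u}2\sinh s-s\Big].$$

The first bracket has zero derivative at $u=\frac13$, and the second is $O(s^3)$. Also, (2.11) and (2.12) give

$$\partial_w(4B^{\rm d})=\frac{\eta^2}{w^2}\Big(\frac12-w\Big)$$

at fixed $X=\beta^2$, and this vanishes at $w=\frac12$. So the only square-root term comes from $u$, and the remaining terms add up to

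$$\text{const}-\tfrac49\sqrt{\rho\kappa}\,\sqrt{1-X/\rho}+O\big((1-X/\rho)^{3/4}\big).$$

Extracting coefficients and dividing by 4 proves the theorem. ∎

# Appendix A. Computation

The system of Theorem 3.8 can be solved one degree at a time. In degree $n$, one finds $Y$ from (3.3), then $w,u,\theta,\eta,\lambda,Q,P$ from (2.16), then $T$, and then $N$. If intermediate products and reciprocals are stored, each degree takes $O(n)$ operations. Logarithms are obtained from their derivatives.

The series of the system have integer coefficients. They are algebraic by the implicit function theorem, applied first to $w$ and then to the rest. Their coefficients therefore grow at most exponentially. The denominators introduced afterwards divide $16\operatorname{lcm}(1,\dots,n)$.

**Corollary A.1.** *The coefficients of $L$, $I$ and $A$ through degree $n$ can be computed with $O(n^2)$ arithmetic operations on rational numbers of $O(n)$ bits.*

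# Appendix B. Enumerative tables

The following values were obtained by expanding the formulas by hand. The proofs do not depend on them, and we have not carried the expansion beyond degree 12.

**Table 1.** Coefficients of the tangle series and of the weights (3.3).

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $T_e$ | 1 | 2 | 4 | 10 | 29 | 98 | 372 | 1538 | 6755 | 30996 |
| $T_h$ | 1 | 2 | 4 | 10 | 25 | 66 | 184 | 516 | 1503 | 4372 |
| $T_r$ | 1 | 2 | 4 | 10 | 21 | 58 | 144 | 414 | 1115 | 3284 |
| $Y_e$ | 1 | 0 | −2 | −4 | −10 | −30 | −108 | −436 | −1890 | −8588 |
| $Y_h$ | 1 | 0 | 0 | 0 | 0 | 0 | 4 | 6 | 34 | 60 |
| $Y_r$ | 1 | 0 | 2 | 4 | 10 | 30 | 84 | 248 | 718 | 2140 |

**Table 2.** Prime alternating links with $n$ crossings.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
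| $\Delta$ | 0 | 0 | 0 | 0 | 0 | 0 | 2 | 27 | 201 | 1229 | 6850 |
| $I$ | 1 | 2 | 3 | 6 | 13 | 28 | 70 | 192 | 567 | 1830 | 6507 |
| $A$ | 1 | 0 | 1 | 0 | 3 | 0 | 8 | 0 | 27 | 0 | 109 |
| $L$ | 1 | 1 | 2 | 3 | 8 | 14 | 39 | 96 | 297 | 915 | 3308 |

The last row agrees with the values found by exhaustive generation [OEIS].
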